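\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{A four-point proof of the fundamental gap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andrews and Clutterbuck which bounds the spectral gap of a Dirichlet Schr\"odinger operator on a convex domain by that of a one-dimensional operator, determined by the diameter and a modulus of convexity for the potential. The proof is one application of the elliptic maximum principle to a function of four collinear points. It uses neither log-concavity of the ground state nor derivatives of eigenfunctions at the boundary, and it applies directly to non-smooth domains and potentials. The sharp log-concavity estimate follows from the same principle.
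\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^n$ be a bounded open convex set of diameter $D$, and let $V:\Omega\to\RR$ be semiconvex, so that $V$ is locally Lipschitz and bounded below. We write $\lambda_0<\lambda_1\le\dots$ for the Dirichlet eigenvalues of $-\Delta+V$, and $\phi_0>0,\phi_1,\dots$ for the eigenfunctions:
\[
\Delta\phi_i=(V-\lambda_i)\phi_i\quad\text{in }\Omega,\qquad \phi_i=0\quad\text{on }\partial\Omega.
\]
Given an even, absolutely continuous function $\tilde V$ on $[-D/2,D/2]$, we write $\mu_i$ and $\tilde\phi_i$ for the Dirichlet eigenvalues and eigenfunctions of $-\frac{d^2}{dz^2}+\tilde V$ on that interval. The ground state $\tilde\phi_0$ is even, and we take it positive.

The gap conjecture of van den Berg \cite{vdB}, Yau \cite{Yau}, and Ashbaugh and Benguria \cite{AB} asserted that $\lambda_1-\lambda_0\ge3\pi^2/D^2$ whenever $V$ is convex. Lavine \cite{La} proved this for $n=1$. In higher dimensions, Singer, Wong, Yau and Yau \cite{SWYY} derived the bound $\pi^2/(4D^2)$ from the Brascamp--Lieb theorem \cite{BL} that $\phi_0$ is log-concave, and Yu and Zhong \cite{YZ} raised the bound to $\pi^2/D^2$.

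Andrews and Clutterbuck \cite{AC} settled the conjecture as a case of a comparison theorem. They call $\tilde V'$ a \emph{modulus of convexity} for $V$ if
\begin{equation}\label{eq:modulus}
\left(\nabla V(y)-\nabla V(x)\right)\cdot\frac{y-x}{|y-x|}\ge2\tilde V'\left(\frac{|y-x|}{2}\right)
\end{equation}
for $x\ne y$ in $\Omega$; we require this only for almost every pair. Their proof has two stages. The first transfers this modulus to $\log\phi_0$, giving
\begin{equation}\label{eq:logconc}
\left(\nabla\log\phi_0(y)-\nabla\log\phi_0(x)\right)\cdot\frac{y-x}{|y-x|}\le2(\log\tilde\phi_0)'\left(\frac{|y-x|}{2}\right).
\end{equation}
The second uses \eqref{eq:logconc} to control the oscillation of $\phi_1/\phi_0$. Each stage is a parabolic maximum principle on a smooth, uniformly convex domain. Much of the work lies in the boundary behaviour of $\nabla\log\phi_0$ and in the construction of barriers.

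The later proofs known to us all pass through \eqref{eq:logconc}. Ni \cite{Ni} made both stages elliptic for convex $V$. His first stage needs boundary asymptotics for the Hessian of $\log\phi_0$, and a decreasing comparison function, which $(\log\tilde\phi_0)'$ need not be for general $\tilde V$. He \cite{He} and Gong, Li and Luo \cite{GLL} treat general $\tilde V$ by running the heat flow from specially constructed initial data, the latter authors using coupling by reflection. Amato, Bucur and Fragal\`a \cite{ABF} take \eqref{eq:logconc} for $V=0$ as input, and replace the second stage by a partition argument which also gives a quantitative improvement.

Our proof has one stage. Formally, we maximize
\[
\frac{-\phi_1(m+re)\,\phi_1(m-re)}{\tilde\phi_1(r)^2}\cdot\frac{\tilde\phi_0(s)^2}{\phi_0(m+se)\,\phi_0(m-se)}
\]
over centres $m$, unit vectors $e$ and radii $|s|\le r$. If the maximum has $|s|<r$, the first and second derivative tests give the gap estimate immediately. If it has $s=r$, the one-sided derivative test in $s$ is exactly the inequality \eqref{eq:logconc} for the pair $m\pm re$, and this is the only pair for which it is needed. So \eqref{eq:logconc} never has to be proved in advance. To ensure that the maximum exists, we replace the functions in the denominators by supersolutions which are bounded away from zero. This removes the boundary analysis as well.

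Several ingredients are borrowed. The second variations, parallel across the segment and opposite along it, are those of \cite{AC} (see also the survey \cite{An}), and the case $s=r$ is a version of the two-point argument in \cite{AC,Ni}. Comparing logarithms at collinear points goes back to Korevaar's concavity maximum principle \cite{Ko}. It also underlies the sup-convolution proofs of the Brunn--Minkowski inequality for $\lambda_0$, as in \cite{Co,BCR}. Maximizing the ratio of a subsolution to a supersolution is the classical device of Barta \cite{Ba}. Our contribution is the four-point function and the use of the constraint $|s|\le r$.

The results are Theorem 1.3, Corollary 1.4 and Theorem 1.5 of \cite{AC}.

\begin{theorem}\label{thm:gap}
If \eqref{eq:modulus} holds, then $\lambda_1-\lambda_0\ge\mu_1-\mu_0$.
\end{theorem}

A convex potential satisfies \eqref{eq:modulus} with $\tilde V=0$, for which $\mu_0=\pi^2/D^2$ and $\mu_1=4\pi^2/D^2$. This gives the conjecture:

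\begin{corollary}
If $V$ is convex, then $\lambda_1-\lambda_0\ge3\pi^2/D^2$.
\end{corollary}

Although we do not use the log-concavity estimate, we recover it:

\begin{theorem}\label{thm:logconc}
If \eqref{eq:modulus} holds, then \eqref{eq:logconc} holds for all $x\ne y$ in $\Omega$.
\end{theorem}

We assume \eqref{eq:modulus} from now on, and use it only in the integrated form
\begin{equation}\label{eq:integrated}
V(m+re)+V(m-re)-V(m+se)-V(m-se)\ge2\tilde V(r)-2\tilde V(s),
\end{equation}
where $|e|=1$, $0\le s\le r$ and $m\pm re\in\Omega$. This follows for almost every $(m,e)$ by integrating \eqref{eq:modulus} over the pairs $m\pm te$, $s<t<r$, and then for every $(m,e)$ by continuity.

Besides the variational characterization of $\lambda_0$ and the positivity and simplicity of ground states, we need two standard facts. Weak solutions of our equations are $C^2$ in the interior, and eigenfunctions tend to zero at $\partial\Omega$. The second holds even if $V$ is unbounded above. Indeed, by Kato's inequality $|\phi_i|\in H^1_0(\Omega)$ satisfies $-\Delta|\phi_i|\le C|\phi_i|$ weakly, so it is bounded \cite[Theorem 8.15]{GT}. The weak maximum principle then gives $|\phi_i|\le C'd(D-d)$, where $d$ is the distance to any supporting hyperplane of $\Omega$.

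Section \ref{sec:four} contains the maximum principle. We deduce Theorem \ref{thm:gap} from it in Section \ref{sec:gap}, and Theorem \ref{thm:logconc} in Section \ref{sec:logconc}. Section \ref{sec:examples} works out the model case and records an extension.

\section{A maximum principle for four collinear points}\label{sec:four}

We work on the set of configurations
\[
\mathcal C=\left\{(m,e,r,s):\ |e|=1,\ |s|\le r,\ m\pm re\in\Omega\right\}.
\]
On $\mathcal C$ we have $r<D/2$, and $m\pm se\in\Omega$ by convexity.

\begin{theorem}\label{thm:four}
Let $\Lambda_+,\Lambda_-,\lambda\in\RR$ and $\mu\ge\mu_0$. Suppose that
\begin{enumerate}
\item $u_+,u_-\in C(\bar\Omega)$ are non-negative and vanish on $\partial\Omega$, and where $u_\pm>0$ it is $C^2$ with $\Delta u_\pm\ge(V-\Lambda_\pm)u_\pm$;
\item $w\in C^2(\Omega)$ satisfies $\inf_\Omega w>0$ and $\Delta w\le(V-\lambda)w$;
\item $f\in C^2([0,D/2])$ is positive and satisfies $f''\le(\tilde V-\mu)f$.
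\end{enumerate}
If $\frac12(\Lambda_++\Lambda_-)-\lambda<\mu-\mu_0$, then everywhere on $\mathcal C$ we have
\begin{equation}\label{eq:four}
Q:=\frac{u_+(m+re)\,u_-(m-re)}{f(r)^2}\cdot\frac{\tilde\phi_0(s)^2}{w(m+se)\,w(m-se)}\le\frac{\tilde\phi_0(0)^2}{f(0)^2}\sup_\Omega\frac{u_+u_-}{w^2}.
\end{equation}
\end{theorem}

\begin{proof}
Put $F=\log f$ and $G=\log\tilde\phi_0$. The Wronskian $f'\tilde\phi_0-f\tilde\phi_0'$ is non-negative at $D/2$, and its derivative on $[0,D/2]$ is at most $(\mu_0-\mu)f\tilde\phi_0\le0$. Hence
\begin{equation}\label{eq:wronskian}
F'\ge G'\quad\text{on }[0,D/2).
\end{equation}

The right side of \eqref{eq:four} is the supremum of $Q$ over configurations with $r=0$. Suppose that $\sup_{\mathcal C}Q$ is larger. Since $Q\le Cu_+(m+re)u_-(m-re)$, the points $m\pm re$ stay in a compact subset of $\Omega$ along a maximizing sequence. So $Q$ attains a positive maximum at some $(m,e,r,s)\in\mathcal C$ with $r>0$. As $Q$ is even in $s$, we may take $0\le s\le r$. Write $x_\pm=m\pm re$ and $y_\pm=m\pm se$, so that near the maximum
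\[
\log Q=\sum_\pm\left[\log u_\pm(x_\pm)-\log w(y_\pm)\right]-2F(r)+2G(s).
\]
The variation $(r,s)\mapsto(r+t,s+t)$ stays in $\mathcal C$ for small $t$ of either sign, even if $s=r$. We call it the \emph{stretch}.

\emph{Second derivatives.} Add the second derivative inequalities for the stretch and for translations of $m$ in $n-1$ orthonormal directions perpendicular to $e$. This gives
\begin{equation}\label{eq:second}
\sum_\pm\left[\Delta\log u_\pm(x_\pm)-\Delta\log w(y_\pm)\right]\le2F''(r)-2G''(s).
\end{equation}

\emph{First derivatives.} Varying $m$ shows that $\sum_\pm\nabla\log u_\pm(x_\pm)=\sum_\pm\nabla\log w(y_\pm)$. We can therefore write
\[
\nabla\log u_\pm(x_\pm)=p\pm a,\qquad\nabla\log w(y_\pm)=p\pm b
\]
for some vectors $p,a,b$. Rotating $e$ gives $ra^\perp=sb^\perp$ for the components perpendicular to $e$, so $|a^\perp|\le|b^\perp|$. Now set $\delta=\frac12\partial_s\log Q$. By this definition and the vanishing of the derivative along the stretch,
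\[
b\cdot e=G'(s)-\delta,\qquad a\cdot e=F'(r)-\delta.
\]
If $s<r$, then $\delta=0$. If $s=r$, then $\delta\ge0$ because we are free to decrease $s$, and $F'(r)\ge G'(s)$ by \eqref{eq:wronskian}. In both cases $\delta\left(F'(r)-G'(s)\right)\ge0$, and so
\begin{align}
\sum_\pm\left[|\nabla\log u_\pm(x_\pm)|^2-|\nabla\log w(y_\pm)|^2\right]&=2|a|^2-2|b|^2\notag\\
&\le2\left(F'(r)-\delta\right)^2-2\left(G'(s)-\delta\right)^2\notag\\
&\le2F'(r)^2-2G'(s)^2.\label{eq:first}
\end{align}

Since $\Delta\log u+|\nabla\log u|^2=\Delta u/u$, the sum of \eqref{eq:second} and \eqref{eq:first} is
\[
\sum_\pm\left[\frac{\Delta u_\pm}{u_\pm}(x_\pm)-\frac{\Delta w}{w}(y_\pm)\right]\le2\frac{f''}{f}(r)-2\frac{\tilde\phi_0''}{\tilde\phi_0}(s).
\]
Inserting the three differential inequalities and the equation for $\tilde\phi_0$, we find
\[
\sum_\pm\left[V(x_\pm)-V(y_\pm)\right]-(\Lambda_++\Lambda_--2\lambda)\le2\tilde V(r)-2\tilde V(s)-2(\mu-\mu_0).
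\]
By \eqref{eq:integrated} this forces $\Lambda_++\Lambda_--2\lambda\ge2(\mu-\mu_0)$, contrary to hypothesis.
\end{proof}

\section{The four-point estimate implies the gap theorem}\label{sec:gap}

The functions $w$ and $f$ come from the well-known existence of positive supersolutions below the lowest eigenvalue.

\begin{lemma}\label{lem:super}
For each $\lambda<\lambda_0$ there is $\zeta\in C^2(\Omega)$ with $\zeta\ge1$ and $\Delta\zeta\le(V-\lambda)\zeta$. For each $\mu<\mu_1$ there is $\tilde\zeta\in C^2([0,D/2])$ with $\tilde\zeta\ge1$ and $\tilde\zeta''\le(\tilde V-\mu)\tilde\zeta$.
\end{lemma}

\begin{proof}
Choose a constant $c\ge0$ with $V-\lambda+c\ge0$. Since $\lambda<\lambda_0$, the Dirichlet problem $(-\Delta+V-\lambda)h=c$ has a solution, namely the unique minimizer of $\int_\Omega\left(|\nabla h|^2+(V-\lambda)h^2-2ch\right)$. Replacing $h$ by $|h|$ does not increase this integral, so $h\ge0$. Then $\zeta=1+h$ satisfies $(-\Delta+V-\lambda)\zeta=V-\lambda+c\ge0$.

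The Dirichlet ground state of $-\frac{d^2}{dz^2}+\tilde V$ on $(0,D/2)$ extends by odd reflection to a sign-changing eigenfunction on $(-D/2,D/2)$, so its eigenvalue is at least $\mu_1$. The same construction on $(0,D/2)$ therefore gives $\tilde\zeta$. It is $C^2$ up to the endpoints because $\tilde V$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose that $\lambda_1-\lambda_0<\mu_1-\mu_0$. Choose $\lambda<\lambda_0$ and $\mu\in(\mu_0,\mu_1)$ with $\lambda_1-\lambda<\mu-\mu_0$, and apply Theorem \ref{thm:four} with
\[
u_\pm=\max\{\pm\phi_1,0\},\qquad\Lambda_\pm=\lambda_1,\qquad w=\zeta,\qquad f=\tilde\zeta.
\]
Since $u_+u_-\equiv0$, we obtain $Q\equiv0$. But $\phi_1$ is orthogonal to $\phi_0$, so it takes both signs. Choosing $m\pm re$ with $\phi_1(m+re)>0>\phi_1(m-re)$ makes $Q$ positive, a contradiction.
\end{proof}

\section{Sharp log-concavity from the same estimate}\label{sec:logconc}

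Here we apply Theorem \ref{thm:four} with both subsolutions equal to the ground state.

\begin{proof}[Proof of Theorem \ref{thm:logconc}]
Fix $\bar\mu\in(\mu_0,\mu_1)$, and let $\tilde\zeta$ be given by Lemma \ref{lem:super} for $\bar\mu$. For $\eta>0$ the function $f=\tilde\phi_0+\eta\tilde\zeta$ is positive on $[0,D/2]$, and
\[
f''\le(\tilde V-\mu_0)f-\eta(\bar\mu-\mu_0)\tilde\zeta\le(\tilde V-\mu)f,\qquad\text{where }\mu=\mu_0+\frac{\eta(\bar\mu-\mu_0)}{\max f}>\mu_0.
\]
Choose $\lambda<\lambda_0$ with $\lambda_0-\lambda<\mu-\mu_0$, and let $\zeta$ be given by Lemma \ref{lem:super} for $\lambda$. For $\ep>0$ the function $w=\phi_0+\ep\zeta$ satisfies $w\ge\ep$ and $\Delta w\le(V-\lambda)w$.

Theorem \ref{thm:four} with $u_\pm=\phi_0$ and $\Lambda_\pm=\lambda_0$ now gives $Q\le1$, because $\phi_0\le w$ and $\tilde\phi_0\le f$. Letting $\ep\to0$ and then $\eta\to0$, we obtain
\[
\frac{\phi_0(m+re)\,\phi_0(m-re)}{\tilde\phi_0(r)^2}\le\frac{\phi_0(m+se)\,\phi_0(m-se)}{\tilde\phi_0(s)^2}\qquad\text{for }0\le s\le r.
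\]
The left side is thus non-increasing in $r$. Its logarithmic derivative is non-positive, and this is \eqref{eq:logconc} with $y=m+re$ and $x=m-re$.
\end{proof}

\section{An example and an extension}\label{sec:examples}

The model case shows why the two pairs of points are taken with a common centre. Let $\Omega=(-\pi/2,\pi/2)$ and $V=\tilde V=0$, so that $\phi_0=\cos z$ and $\phi_1=\sin2z$. For $e=1$, the formal quotient of the introduction equals
\[
\frac{1-\sin^22m/\sin^22r}{1-\sin^2m/\cos^2s}.
\]
This is at most $1$, since $\cos m\ge\sin r$ and $\cos s\ge\cos r$. It equals $1$ at $m=0$ for every $r$ and $s$, so all the symmetric configurations are extremal.

The proof of Theorem \ref{thm:gap} did not need $u_+$ and $u_-$ to come from a single eigenfunction. For a non-empty open set $A\subset\Omega$, let $\lambda_0(A)$ be the infimum of the Rayleigh quotient of $-\Delta+V$ over $C_c^\infty(A)$.

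\begin{corollary}
If \eqref{eq:modulus} holds and $A_+,A_-$ are disjoint non-empty open subsets of $\Omega$, then
\[
\frac{\lambda_0(A_+)+\lambda_0(A_-)}{2}-\lambda_0\ge\mu_1-\mu_0.
\]
\end{corollary}

\begin{proof}
If not, the strict reverse inequality persists for some smooth connected domains $B_\pm$ with $\bar B_\pm\subset A_\pm$. Let $u_\pm$ be their ground states, extended by zero, and let $\Lambda_\pm=\lambda_0(B_\pm)$. Choose $\lambda<\lambda_0$ and $\mu\in(\mu_0,\mu_1)$ with $\frac12(\Lambda_++\Lambda_-)-\lambda<\mu-\mu_0$. Theorem \ref{thm:four} with $w=\zeta$ and $f=\tilde\zeta$ gives $Q\equiv0$, which is false when $m\pm re\in B_\pm$.
\end{proof}

\end{document}
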